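# Identification of the Shape of a Drum via Nonlinear Frequency Shifts

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the frequencies of a weakly nonlinear drum, together with their first order dependence on the amplitudes, determine its shape whenever the odd part of the restoring force is not a polynomial, and that this condition is necessary in general. Uniqueness is proved using the Fourier transform in the amplitudes, and the counterexamples are obtained from finite coverings.

## 1 Introduction

Let $M$ be either a compact connected smooth Riemannian manifold of dimension $n\ge2$, with or without boundary, or the closure of a bounded Lipschitz domain in $\mathbf R^n$, $n\geq 2$. Denote its interior by $M^\circ$. We study the free vibrations governed by

$$\partial_t^2u+Lu+\epsilon\, q(x)f(u)=0,\qquad u|_{\partial M}=0. \tag{1.1}$$

Here $L=-\Delta+m^2$, where $m\ge0$ is fixed and $m>0$ if $\partial M=\emptyset$. We assume that

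$$q\in C(M),\quad q\ge0,\quad q\not\equiv0,\qquad f\in C(\mathbf R;\mathbf R)\ \text{has polynomial growth}. \tag{1.2}$$

We call $(M,q,f)$ a *drum*. When two drums are compared, both are manifolds or both are domains, and the objects attached to the second carry a tilde.

Let $\omega_1<\omega_2<\cdots$ be the distinct eigenvalues of $\Lambda=L^{1/2}$, and let $E_j$ be the complex eigenspaces. We write $a_j$ for the component in $E_j$ of a function $a$, and call $a$ *finite* if only finitely many $a_j$ are nonzero. The torus $\mathbf T=(\mathbf R/2\pi\mathbf Z)^{\mathbf N}$, with normalized Haar measure $d\theta$, acts by $R_\theta a=\sum e^{i\theta_j}a_j$. In the variable $v=u+i\Lambda^{-1}\partial_tu$, which belongs to the energy space $X=H^1_0(M;\mathbf C)$, equation (1.1) reads

$$\partial_tv=-i\Lambda v-i\epsilon\Lambda^{-1}\big[qf(\operatorname{Re}v)\big]. \tag{1.3}$$

Define the averaged nonlinearity by

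$$G(a)=\int_{\mathbf T}R_{-\theta}\big[qf(\operatorname{Re}R_\theta a)\big]\,d\theta . \tag{1.4}$$

Its meaning is explained by the following form of the classical averaging principle, which is proved in the Appendix.

**Theorem 1.1** *Suppose that $|f(s)-f(t)|\le C(1+|s|+|t|)^{r-1}|s-t|$, where $r\ge1$ and $(n-2)r\le n$. For $a\in X$ the limit*
$$G_0(a)=\lim_{T\to\infty}\frac1T\int_0^Te^{it\Lambda}\big[qf(\operatorname{Re}e^{-it\Lambda}a)\big]dt$$
*exists in $L^2$, and $G(a)=\int_{\mathbf T}R_{-\theta}G_0(R_\theta a)\,d\theta$. If the $\omega_j$ are rationally independent, then $G_0=G$.*

*Let $a^\epsilon\to a$ in $X$ as $\epsilon\to0$, let $v^\epsilon$ solve (1.3) with $v^\epsilon(0)=a^\epsilon$, and put $w^\epsilon(t)=e^{it\Lambda}v^\epsilon(t)$. There are $\tau_0,C>0$ such that, for small $\epsilon$, the solution exists on $[0,\tau_0/\epsilon]$ and*

$$\|w^\epsilon(t)-a^\epsilon\|_X\le C\epsilon t, \tag{1.5}$$

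$$\limsup_{\epsilon\to0}\|w^\epsilon(\tau/\epsilon)-a+i\tau\Lambda^{-1}G_0(a)\|_X\le C\tau^2,\qquad 0<\tau\le\tau_0 . \tag{1.6}$$

For finite $a$, formula (1.4) makes sense under (1.2) alone. If $\dim E_j=1$ and $a_j\ne0$, then

$$G(a)_j=\omega_j\,\delta_j(a)\,a_j \tag{1.7}$$

with $\delta_j(a)$ real. Thus, in the averaged equation, the $j$-th mode has frequency $\omega_j+\epsilon\delta_j(a)$. Since $E_1$ is spanned by a positive normalized eigenfunction $\varphi_1$, the shift $\delta_1$ of the fundamental tone is always defined. When the spectrum is simple, each $\delta_j$ depends only on the amplitudes $\|a_1\|,\|a_2\|,\dots$.

Kac [9] asked whether the frequencies of a linear drum determine its shape, and the answer is negative [8, 15]. The pitch of a nonlinear drum also depends on how strongly its modes are excited. We ask whether this additional information, which still consists of frequencies only, determines $M$. Our main result requires no genericity and no assumption on multiplicities or resonances.

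**Theorem 1.2** *Let $(M,q,f)$ and $(\tilde M,\tilde q,\tilde f)$ be drums, and suppose that $f(s)-f(-s)$ is not a polynomial. Assume that $\omega_j=\tilde\omega_j$ for all $j$, and that there are unitary maps $U_j:E_j\to\tilde E_j$ such that $U=\bigoplus U_j$ satisfies*

$$\tilde\delta_1(Ua)=\delta_1(a)\quad\text{for all finite } a \text{ with } a_1\ne0. \tag{1.8}$$

*Then $M$ and $\tilde M$ are isometric. In the case of domains, they are congruent.*

For simple spectra, (1.8) says that the two fundamental tones depend on the amplitudes in the same way. The theorem covers $\sin u$, $u/(1+u^2)$, $|u|u$ and the contact force $u_+^{3/2}$. The nonlinearity need not be known, and it may be confined to an arbitrarily small part of the drum.

Two linear drums have conjugate flows as soon as they are isospectral. For power nonlinearities, the flow near the rest state determines the drum.

**Theorem 1.3** *Let $\epsilon=1$ and $f(s)=\tilde f(s)=|s|^{r-1}s$, where $r>1$ is not an odd integer and $(n-2)r\le n$ holds for both drums. Let $\Psi$ map a neighborhood of $0$ in $X$ into $\tilde X$, with $\Psi(0)=0$, and let $\Psi$ have an invertible real-linear Fréchet derivative at $0$. If $\Psi$ takes the solutions of (1.3) in this neighborhood to solutions for the second drum, then $M$ and $\tilde M$ are isometric.*

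Polynomials are a true exception. To state this, recall that if $f$ is smooth, $f(0)=f'(0)=0$, and the frequencies are simple and rationally independent, then the Lindstedt method gives the nonlinear frequencies as formal power series in the amplitudes (see Section 5).

**Theorem 1.4** *For every $k\ge1$ there are $m>0$ and non-isometric closed manifolds $M_0,M_1$ with the same simple, rationally independent frequencies, for which the following hold with $q=1$.*

*(1) If $f(s)-f(-s)$ is a polynomial of degree at most $2k-1$, then all the shifts $\delta_j$ of $M_0$ and $M_1$ agree as functions of the amplitudes.*

*(2) For every smooth $f$ with $f(0)=f'(0)=0$, the Lindstedt frequencies of $M_0$ and $M_1$ agree in all terms of degree less than $2k$.*

Thus, for $f$ as in (1.2), the first order frequency shifts determine all drums if and only if the odd part of $f$ is not a polynomial. The examples in Theorem 1.4 have high dimension. For polynomial $f$, we do not decide whether plane domains are determined, or whether the complete Lindstedt series determines a manifold.

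Several authors have restored uniqueness in Kac's problem by adding data. Arendt, Biegert and ter Elst [1] proved that an order isomorphism intertwining the heat semigroups comes from an isometry. Arendt and Kennedy [2] treated disjointness preserving operators. The recent preprint [19], which is closest to ours in its aim, obtains a positive answer for Euclidean domains when the spectrum is supplemented by the nonlinear interaction vertices of the normal modes. Our data are averaged over all phases, and Theorem 1.4 shows that for polynomial interactions this averaging can destroy uniqueness. Cornelissen and de Jong [7] proved that a diffeomorphism between closed manifolds with simple spectrum is an isometry if it matches the diagonals of the heat kernels; see also Wang, Wyman and Xi [17]. In these two works the correspondence between points is given, whereas we have to construct it.

We work with the first nonlinear term of an expansion, written as an integral over solutions of the linear equation, as is common in inverse boundary value problems (see for example [10]). In Section 2 we take its Fourier transform in the amplitudes. For powers this is the method behind the equimeasurability theorem of Plotkin and Rudin [11, 14], and the exceptional role of polynomials is familiar from approximation by ridge functions [13]. The outcome is the distribution of the squared eigenfunctions, a phaseless analogue of the embedding in [5]. In Section 3 we construct a local isometry from this distribution and extend it by the boundary control method [4, 12]. Theorem 1.3 is proved in Section 4. Theorem 1.4 is proved in Section 5 by a refinement of Sunada's construction.

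## 2 Fourier transform of the averaged nonlinearity

Let $\Pi_j(x,y)$ be the real kernel of the orthogonal projection onto $E_j$. Put $e_j(x)=\Pi_j(\cdot,x)\in E_j$, so that $\langle a_j,e_j(x)\rangle=a_j(x)$. We will use the fact that a nonzero eigenfunction has no zero of infinite order in $M^\circ$ [3]. In particular, its zero set has measure zero.

Fix $J$ and regard $V=E_1\oplus\cdots\oplus E_J$ as a real Euclidean space, with $a\cdot b=\operatorname{Re}\langle a,b\rangle_{L^2}$. Set
$$\xi(\theta,x)=\big(e^{-i\theta_j}e_j(x)\big)_{j\le J}\in V .$$
Then $\xi$ is bounded, $|\xi_1|=\varphi_1(x)$, and $\operatorname{Re}R_\theta a(x)=a\cdot\xi$. Hence

$$G(a)=\int_{\mathbf T}\int_M q(x)\,f(a\cdot\xi)\,\xi\,dx\,d\theta,\qquad a\in V. \tag{2.1}$$

Let $\chi\in C_0^\infty(\mathbf R\setminus\{0\})$ be odd and purely imaginary. Its inverse Fourier transform $\check\chi$ is real. Define the continuous function

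$$\kappa(\rho)=\rho\int_{\mathbf R}f(\rho t)\check\chi(t)\,dt,\qquad\rho\ge0. \tag{2.2}$$

Let $\sigma$ be the image of the finite signed measure $q\,\kappa(|\xi_1|)\,dx\,d\theta$ under the map $\eta=\xi/|\xi_1|$. It is an even measure on the cylinder $\mathcal C=\{\eta\in V:|\eta_1|=1\}$.

Now take a second drum and invertible complex-linear maps $U_j:E_j\to\tilde E_j$. Put
$$\tilde e_j(\tilde x)=U_j^*\tilde\Pi_j(\cdot,\tilde x)\in E_j,\qquad K=(U^*U)^{-1}.$$
Define $\tilde\xi$, $\tilde\kappa$, $\tilde\sigma$ as above from $\tilde e_j$, $\tilde f$, $\tilde q$, with the same $\chi$. Formula (2.1) for the second drum gives

$$U^{-1}\tilde G(Ua)=\int_{\mathbf T}\int_{\tilde M}\tilde q\,\tilde f(a\cdot\tilde\xi)\,K\tilde\xi\,d\tilde x\,d\theta,\qquad a\in V. \tag{2.3}$$

**Lemma 2.1** *Let $j\le J$. If $\tilde G(Ua)_j=U_jG(a)_j$ for all $a\in V$, then*

$$\eta_j\,d\sigma=K_j\eta_j\,d\tilde\sigma\quad\text{on }\mathcal C. \tag{2.4}$$

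*Proof.* Let $\beta\in C_0^\infty(\mathcal C)$ be real and odd, and put $\psi(y)=\chi(|y_1|)\beta(y/|y_1|)$. Then $\psi\in C_0^\infty(V)$, and $\check\psi$ is a real Schwartz function.

Let $\xi=\rho\eta$ with $\rho>0$ and $\eta\in\mathcal C$. The image of $\check\psi(a)\,da$ under $a\mapsto a\cdot\xi$ has Fourier transform $\psi(s\xi)=\beta(\eta)\chi(s\rho)$. This image is therefore $\beta(\eta)\rho^{-1}\check\chi(t/\rho)\,dt$, and
$$\int_Vf(a\cdot\xi)\,\xi\,\check\psi(a)\,da=\kappa(\rho)\beta(\eta)\eta .$$
Fubini's theorem applies to (2.1) and (2.3) by (1.2), and yields
$$\int_VG(a)\check\psi(a)\,da=\int\beta(\eta)\eta\,d\sigma,\qquad \int_VU^{-1}\tilde G(Ua)\check\psi(a)\,da=\int\beta(\eta)K\eta\,d\tilde\sigma .$$
So the two sides of (2.4) agree on odd test functions. Both are odd measures, hence they are equal. □

**Lemma 2.2** *If $f(s)-f(-s)$ is not a polynomial and $\rho>0$, then $\chi$ can be chosen so that $\kappa(\rho)>0$.*

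*Proof.* The Fourier transform of the odd part of $f(\rho\,\cdot)$ is an odd tempered distribution which is not supported at the origin. It is therefore nonzero on some admissible $\chi$. Replace $\chi$ by $-\chi$ if necessary. □

## 3 Proof of Theorem 1.2

The two drums are isospectral with multiplicities, so they have the same dimension $n$ by Weyl's law. By Lemma 2.2 we can fix $\chi$ so that the open set
$$W=\{x\in M^\circ:\ q(x)>0,\ \kappa(\varphi_1(x))>0\}$$
is not empty. Since $U$ is unitary, $K=I$. By (1.7), (1.8) and continuity, Lemma 2.1 applies with $j=1$. As $|\eta_1|=1$, we obtain $\sigma=\tilde\sigma$ for every $J$.

Let $\mathcal P$ be the product over $j$ of the spaces of Hermitian operators on $E_j$. Define continuous maps from $M^\circ$ and $\tilde M^\circ$ into $\mathcal P$ by
$$P(x)=\Big(\frac{e_j(x)e_j(x)^*}{\varphi_1(x)^2}\Big)_{j\ge1},\qquad \tilde P(\tilde x)=\Big(\frac{\tilde e_j(\tilde x)\tilde e_j(\tilde x)^*}{\tilde\varphi_1(\tilde x)^2}\Big)_{j\ge1}.$$
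Put $d\nu=q\kappa(\varphi_1)\,dx$ and $d\tilde\nu=\tilde q\tilde\kappa(\tilde\varphi_1)\,d\tilde x$. The map $\eta\mapsto(\eta_j\eta_j^*)_{j\le J}$ takes $\sigma$ to the marginal of $P_*\nu$ on the first $J$ factors, and likewise for $\tilde\sigma$. A finite signed measure on $\mathcal P$ is determined by these marginals. Therefore

$$P_*\nu=\tilde P_*\tilde\nu. \tag{3.1}$$

Since these measures are signed, we have to exclude cancellation. At an interior point, the diagonal of the heat kernel is asymptotic to $(4\pi t)^{-n/2}$ as $t\to0$. Hence

$$\varphi_1(x)^{-2}=\lim_{t\to0}\,(4\pi t)^{n/2}\sum_je^{-t\omega_j^2}\operatorname{tr}P_j(x), \tag{3.2}$$

and the same formula holds on $\tilde M^\circ$. Thus $P(x)$ determines $\varphi_1(x)$, and so $\kappa(\varphi_1)>0$ on $P^{-1}(P(W))$.

The set $S=P(W)\setminus\tilde P(\tilde M^\circ)$ is Borel, being a difference of $\sigma$-compact sets. By (3.1) we have $\nu(P^{-1}(S))=0$. The density of $\nu$ is nonnegative on $P^{-1}(S)$ and positive on $W$. We conclude that

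$$P(x)\in\tilde P(\tilde M^\circ)\quad\text{for almost every }x\in W. \tag{3.3}$$

The next lemma turns (3.3) into a smooth correspondence. We postpone its proof until the theorem has been derived from it.

**Lemma 3.1** *There are a nonempty connected open set $O\subset W$ and a smooth map $\Phi:O\to\tilde M^\circ$ such that $P=\tilde P\circ\Phi$ on $O$.*

By (3.2), $\tilde\varphi_1\circ\Phi=\varphi_1$ on $O$. Taking the traces of $P_j(x)$ and of $P_j(x)P_j(y)$, we find

$$\tilde\Pi_j(\Phi x,\Phi x)=\Pi_j(x,x),\qquad\tilde\Pi_j(\Phi x,\Phi y)^2=\Pi_j(x,y)^2,\qquad x,y\in O. \tag{3.4}$$

We remove the squares by smoothness, as is done for simple eigenvalues in [7]. Fix $j$ and $y\in O$, and put $h=\Pi_j(\cdot,y)$ and $\tilde h=\tilde\Pi_j(\Phi\,\cdot,\Phi y)$. If $h(y)=0$, then $e_j(y)=0$, and both functions vanish on $O$.

Otherwise $h$ is a nonzero eigenfunction, so its Taylor series is nonzero at every point. The ring of formal power series has no zero divisors, and $(h-\tilde h)(h+\tilde h)=0$. Hence at each point of $O$ exactly one of the two factors vanishes to infinite order. The two resulting sets are closed in $O$, are disjoint, and cover $O$. By (3.4), $h(y)+\tilde h(y)\neq0$. Since $O$ is connected, $h=\tilde h$. We have shown that

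$$\tilde\Pi_j(\Phi x,\Phi y)=\Pi_j(x,y),\qquad x,y\in O,\ j\ge1. \tag{3.5}$$

It follows that $\Phi$ matches the heat kernels on $O\times O$. By Varadhan's formula [16], it preserves distances between nearby points. After shrinking $O$, it is an isometry onto an open subset of $\tilde M^\circ$.

Suppose first that the drums are domains. Then $\Phi$ is the restriction of a rigid motion, which we may take to be the identity. By analyticity, $\varphi_1=\tilde\varphi_1$ on the component $D$ of $M^\circ\cap\tilde M^\circ$ which contains $O$. If $D\ne M^\circ$, there is a point $x\in\partial D\cap M^\circ$, and it must lie on $\partial\tilde M$. Dirichlet eigenfunctions of a Lipschitz domain vanish continuously on the boundary, so $\varphi_1(x)=0$. This is impossible. Thus $D=M^\circ$, and by symmetry $D=\tilde M^\circ$.

Suppose now that the drums are manifolds. We use the following case of [12, Theorem 1.1].

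*Let two compact connected smooth Riemannian manifolds with boundary be given. Suppose that a diffeomorphism between nonempty open parts of their boundaries intertwines, for all times, the Dirichlet-to-Neumann maps of $\partial_t^2-\Delta$ restricted to these parts. Then it extends to an isometry of the manifolds.*

Let $B$ be a small geodesic ball with $\overline B\subset O$. The manifolds $M\setminus B$ and $\tilde M\setminus\Phi(B)$ are connected because $n\ge2$. Let $z>0$, and let $u$ be a smooth solution of $(L+z)u=0$ on $M\setminus B$ which vanishes on $\partial M$. Extend $u$ smoothly to $M$. Then $F=(L+z)u$ is supported in $\overline B$. Put
$$\tilde u=(\tilde L+z)^{-1}(F\circ\Phi^{-1}).$$
By (3.5), $\tilde u\circ\Phi=u$ on $O$. So $\tilde u$ solves the homogeneous equation on $\tilde M\setminus\Phi(B)$, and its Cauchy data on $\Phi(\partial B)$ correspond to those of $u$.

Hence $\Phi|_{\partial B}$ intertwines the Dirichlet-to-Neumann maps of $-\Delta+s^2$ for all $s>m$. By the Laplace transform in time, it also intertwines those of the wave equation. It therefore extends to an isometry $M\setminus B\to\tilde M\setminus\Phi(B)$. This isometry preserves the geodesics normal to $\partial B$, so it agrees with $\Phi$ near $\partial B$. The two maps together form an isometry of $M$ onto $\tilde M$. □

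*Proof of Lemma 3.1.* Choose $x_0\in W$ with $e_j(x_0)\ne0$ for all $j$. We claim that $dP$ is injective at $x_0$. Write $P_j=b_jb_j^*$, where $b_j=e_j/\varphi_1$ is a real vector. If a tangent vector $Z$ annihilates $P_j$, then
$$(Zb_j)b_j^*+b_j(Zb_j)^*=0 .$$
For real vectors with $b_j\neq0$, this forces $Zb_j=0$. If it holds for all $j$, then $Z(h/\varphi_1)=0$ for every eigenfunction $h$. The same is then true for every $h\in C_0^\infty(M^\circ)$, whose eigenfunction expansion converges in $C^\infty(M^\circ)$. Thus $Z=0$.

Consequently there is a linear map $\ell:\mathcal P\to\mathbf R^n$, depending on finitely many factors, such that $y=\ell\circ P$ is a chart on a neighborhood $O_0\subset W$ of $x_0$. Put $\tilde y=\ell\circ\tilde P$.

Cover the regular points of $\tilde y$ in $\tilde M^\circ$ by countably many compact sets $K^i$, each contained in an open set $D^i$ on which $\tilde y$ is a chart. The sets
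$$C^i=\{x\in O_0:\ P(x)\in\tilde P(K^i)\}$$
are closed in $O_0$. The smooth map $\Phi^i=(\tilde y|_{D^i})^{-1}\circ y$ is defined on an open set $O^i$ with $C^i\subset O^i\subset O_0$, and

$$P=\tilde P\circ\Phi^i\quad\text{on }C^i. \tag{3.6}$$

By Sard's theorem, the set $\mathcal Z$ of critical values of $\tilde y$ on $\tilde M^\circ$ is a countable union of compact null sets.

In the case of domains, (3.3) shows that the $C^i$ cover almost all of $O_0$. So some $C^i$ meets a component $O$ of $O^i$ in a set of positive measure. All the maps in (3.6) are real analytic, and therefore (3.6) holds on $O$.

In the case of manifolds, Hopf's lemma shows that each component of $\tilde P$ is smooth up to $\partial\tilde M$. Thus $\tilde P(\tilde M)$ is compact, and by (3.3) it contains all of $P(O_0)$. Moreover, $\tilde y(\partial\tilde M)$ is a compact null set. Hence $O_0\setminus\bigcup C^i$ is contained in the meagre set $y^{-1}(\mathcal Z\cup\tilde y(\partial\tilde M))$. By Baire's theorem, some $C^i$ contains a ball $O$. □

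## 4 Proof of Theorem 1.3

Let $U=D\Psi(0)$ and $a\in X$. For small $\lambda>0$, let $v$ be the solution with initial value $\lambda a$. By homogeneity, $v^\epsilon=v/\lambda$ solves (1.3) with $\epsilon=\lambda^{r-1}$. By (1.5), $v=O(\lambda)$ on $[0,\tau_0/\epsilon]$. So $\tilde v^\epsilon=\Psi(v)/\lambda$ solves the corresponding equation for the second drum, and $\tilde v^\epsilon(0)\to Ua$. Differentiability of $\Psi$ at $0$ gives

$$\tilde w^\epsilon(t)=e^{it\tilde\Lambda}Ue^{-it\Lambda}w^\epsilon(t)+o(1), \tag{4.1}$$

uniformly on this interval.

For fixed $t$, (1.5) and (4.1) show that $Ue^{-it\Lambda}=e^{-it\tilde\Lambda}U$. For $a\in E_j$ this means
$$e^{-it\tilde\Lambda}Ua=\cos(t\omega_j)\,Ua-\sin(t\omega_j)\,U(ia).$$
All the frequencies are positive. Comparing the even and odd parts in $t$, we see that $\tilde\Lambda Ua=\omega_jUa$ and $U(ia)=iUa$. The same applies to $U^{-1}$. Hence $\omega_j=\tilde\omega_j$ and $U=\bigoplus U_j$, where $U_j:E_j\to\tilde E_j$ is complex-linear and invertible.

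Now (4.1) reads $\tilde w^\epsilon=Uw^\epsilon+o(1)$. Take $t=\tau/\epsilon$, apply (1.6) to both drums, divide by $\tau$, and let $\tau\to0$. We get $U\Lambda^{-1}G_0(a)=\tilde\Lambda^{-1}\tilde G_0(Ua)$. Since $U$ intertwines the actions of $\mathbf T$, averaging over $\mathbf T$ gives

$$UG(a)=\tilde G(Ua)\quad\text{for all finite }a. \tag{4.2}$$

It remains to show that $U$ is a multiple of a unitary map. By Lemma 2.2 and homogeneity, we can arrange that $\kappa(\rho)=c\rho^{r+1}$ with $c>0$. By (4.2), Lemma 2.1 applies to every $j\le J$. The operator $K_1$ is multiplication by a number $\mu>0$, so (2.4) with $j=1$ gives $\sigma=\mu\tilde\sigma$. Then (2.4) shows that $K_j\eta_j=\mu\eta_j$ on the support of $\sigma$. Hence
$$K_je_j(x)=\mu e_j(x)\quad\text{whenever } x\in M^\circ \text{ and } q(x)>0 .$$
These vectors span $E_j$, because no nonzero eigenfunction vanishes on an open set. Thus $K=\mu I$.

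The map $U^0=\mu^{1/2}U$ is therefore unitary on each $E_j$, and (4.2) becomes
$$\tilde G(U^0a)=\mu^{(r-1)/2}U^0G(a).$$
After $\tilde q$ is divided by $\mu^{(r-1)/2}$, condition (1.8) holds for $U^0$, and Theorem 1.2 applies. □

## 5 Proof of Theorem 1.4

Sunada's method [15] uses two actions of a finite group in which each element has the same number of fixed points. We need this property for the common fixed points of any $k$ elements. We obtain it from a parity obstruction, a device also used for graphs in [6].

Let $Q=\mathbf F_2^{k+1}$. Let $Z$ be the disjoint union of the two-point $Q$-sets $Q/\ker\ell$, where $\ell$ runs over the nonzero linear forms on $Q$. Put
$$Y_i=\Big\{y\in\mathbf F_2^Z:\ \sum_{z\in Z}y(z)=i\Big\}\quad(i=0,1),\qquad\Gamma=Y_0\rtimes Q .$$
The group $\Gamma$ acts on $\mathbf F_2^Z$ by affine maps and preserves $Y_0$ and $Y_1$. Its translation subgroup acts simply transitively on each of them.

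The linear parts of any $g_1,\dots,g_s\in\Gamma$ with $s\le k$ lie in some $\ker\ell$, so they fix a point $z\in Z$. Adding the indicator function of $z$ is a bijection $Y_0\to Y_1$ which commutes with $g_1,\dots,g_s$. Therefore the numbers of common fixed points satisfy

$$\operatorname{Fix}_{Y_0}(g_1,\dots,g_s)=\operatorname{Fix}_{Y_1}(g_1,\dots,g_s),\qquad s\le k. \tag{5.1}$$

On the other hand, $Q$ fixes $0\in Y_0$. It fixes no point of $Y_1$, since a $Q$-invariant function is constant on each two-point orbit and so has sum zero. Hence the $\Gamma$-sets $Y_0$ and $Y_1$ are not isomorphic.

Let $N$ be a closed manifold of dimension $n\ge\max(4,|\Gamma|)$ with fundamental group $\Gamma$, and let $\hat N$ be its universal cover. Let $H_i$ be the stabilizer of a point of $Y_i$, and put $M_i=H_i\backslash\hat N$. Each of the following properties holds for a residual set of metrics on $N$.

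- Every real eigenspace of the Laplacian on $\hat N$ is an irreducible representation of $\Gamma$. This is Zelditch's theorem [18], which applies when $n$ is at least the dimension of every irreducible representation.
- No two disjoint nonempty open subsets of $N$ are isometric [15].

Fix a metric with both properties. By the second, an isometry $M_0\to M_1$ would commute with the projections onto $N$. It would then give an isomorphism of $Y_0$ with $Y_1$. So $M_0$ and $M_1$ are not isometric.

Let $\hat E$ be a real eigenspace on $\hat N$. The multiplicity of its eigenvalue on $M_i$ is
$$\dim\hat E^{H_i}=\dim\operatorname{Hom}_\Gamma(\hat E,\mathbf R^{Y_i}).$$
By (5.1) with $s=1$, this does not depend on $i$. Since $\hat E$ is irreducible, such a homomorphism is determined by its value on one joint eigenvector of the translations, which are commuting involutions. The joint eigenspaces in $\mathbf R^{Y_i}$ are one-dimensional, so the multiplicity is at most one. Thus $M_0$ and $M_1$ have the same simple Laplace eigenvalues $\lambda_j$.

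The functions $\omega_j=\sqrt{\lambda_j+m^2}$ of $m^2$ have distinct branch points, so they are linearly independent. Each nontrivial integer relation among them therefore holds for at most countably many $m>0$. We choose $m$ so that none holds.

Let $\varphi_j$ denote real normalized eigenfunctions on either manifold. By a *tree* we mean an expression built from the symbols $\varphi_j$, its *leaves*, by repeatedly taking products and applying operators $h(L)$ with $h$ real and bounded. A tree defines a smooth function on each $M_i$.

**Lemma 5.1** *Let $T$ be a tree with $2s\le2k$ leaves, in which each $\varphi_j$ occurs an even number of times. Then $\int_{M_0}T=\int_{M_1}T$.*

*Proof.* Group the leaves into pairs with equal indices $j_1,\dots,j_s$. Let $\hat E_j$ be the real eigenspace of $\lambda_j$ on $\hat N$. Substituting elements of these spaces for the leaves and integrating over $\hat N$ defines a $\Gamma$-invariant $2s$-linear form $\mathcal T$. Put
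$$c(g_1,\dots,g_s)=\sum_{b_1,\dots,b_s}\mathcal T(b_1,g_1b_1,\dots,b_s,g_sb_s),$$
where $b_l$ runs over an orthonormal basis of $\hat E_{j_l}$. The function $c$ is invariant under simultaneous conjugation.

The lift of $\varphi_j$ from $M_i$ spans $\hat E_j^{H_i}$ and has squared norm $|H_i|$. Hence
$$\varphi_j\otimes\varphi_j=\sum_{g\in H_i}\sum_bb\otimes gb .$$
Averaging over the stabilizers of the points of $Y_i$, which are conjugate to $H_i$, we obtain
$$\int_{M_i}T=\frac1{|H_i|}\sum_{g\in H_i^s}c(g)=\frac1{|\Gamma|}\sum_{g\in\Gamma^s}\operatorname{Fix}_{Y_i}(g)\,c(g).$$
The lemma follows from (5.1). □

To prove (1), let $A_l=\|a_l\|$. By (1.4) and (1.7),
$$\omega_jA_j\delta_j=\int_{\mathbf T}\int_{M_i}f\Big(\sum_lA_l\varphi_l\cos\theta_l\Big)\varphi_j\cos\theta_j\,dx\,d\theta .$$
The even part of $f$ contributes nothing, as one sees by adding $\pi$ to every $\theta_l$. Expand the odd part and integrate in $\theta$. Only monomials of degree at most $2k$ which are even in each $\varphi_l$ remain, and Lemma 5.1 applies to each of them.

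For (2), take $\epsilon=1$ and fix a finite set of modes. The Lindstedt series are the formal series
$$u=\sum_{|\alpha|+|\beta|\ge1}u_{\alpha\beta}(x)\,z^\alpha\bar z^\beta,\qquad\Omega_j=\omega_j+\sum_{\gamma\ne0}\Omega_{j\gamma}\,z^\gamma\bar z^\gamma$$
which solve (1.1) when $z_j=\frac12A_je^{-i\Omega_jt}$. Here $u_{\alpha\beta}=u_{\beta\alpha}$ is real. With $1_j$ denoting the unit multi-index, the normalization is $u_{1_j,0}=\varphi_j$ and $u_{\gamma+1_j,\gamma}\perp\varphi_j$ for $\gamma\ne0$. In degree $d=|\alpha|+|\beta|\ge2$ the equation is

$$\big(L-((\alpha-\beta)\cdot\omega)^2\big)u_{\alpha\beta}=S_{\alpha\beta}+2\omega_j\Omega_{j\gamma}\varphi_j. \tag{5.2}$$

The last term is present only when $\{\alpha,\beta\}=\{\gamma+1_j,\gamma\}$. The source $S_{\alpha\beta}$ is a linear combination of coefficients of $u$ of lower degree and of their products. In each term the multi-indices add up to $(\alpha-\gamma',\beta-\gamma')$ for some $\gamma'\ge0$. The scalar factors depend only on the $\omega_l$, the Taylor coefficients of $f$, and the $\Omega_{l\gamma'}$ with $2|\gamma'|+1<d$.

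By rational independence, the operator in (5.2) is invertible unless the last term is present. In that case its kernel is spanned by $\varphi_j$, and the solvability condition is

$$2\omega_j\Omega_{j\gamma}=-\int_{M_i}\varphi_j\,S_{\gamma+1_j,\gamma}\,dx. \tag{5.3}$$

In both cases $u_{\alpha\beta}=h(L)S_{\alpha\beta}$, where $h$ is bounded and depends only on $\alpha$, $\beta$ and the common spectrum.

We claim that, for $d\le2k-1$, the function $u_{\alpha\beta}$ is given on $M_0$ and $M_1$ by the same linear combination of trees. Each of these trees has at most $d$ leaves, and the number of leaves $\varphi_l$ has the parity of $\alpha_l+\beta_l$. We also claim that the $\Omega_{j\gamma}$ with $2|\gamma|+1\le d$ agree.

Both claims are clear for $d=1$. If they hold below degree $d$, then $S_{\alpha\beta}$ has the stated form, and so does $u_{\alpha\beta}$. The integrand in (5.3) then consists of trees with at most $d+1\le2k$ leaves, in which every $\varphi_l$ occurs an even number of times. Lemma 5.1 completes the induction. Hence the $\Omega_{j\gamma}$ agree for $|\gamma|\le k-1$, which is (2). □

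## 6 Appendix: Proof of Theorem 1.1

Give $X$ the norm $\|\Lambda\,\cdot\|_{L^2}$. The function $w=e^{it\Lambda}v$ satisfies $\partial_tw=\epsilon\mathcal N(t,w)$, where
$$\mathcal N(t,w)=-i\Lambda^{-1}e^{it\Lambda}\big[qf(\operatorname{Re}e^{-it\Lambda}w)\big].$$
By the embedding $H_0^1\subset L^{2r}$ and Hölder's inequality, $\mathcal N$ is continuous. On the ball $\|w-a\|_X\le1$ it is bounded and Lipschitz in $w$, with a constant $C_1$ independent of $t$.

If $\|a^\epsilon-a\|_X\le1/2$, Picard's theorem gives a unique solution for $0\le\epsilon t\le\tau_0=1/(2C_1)$, and this solution satisfies (1.5). Consequently
$$\Big\|w^\epsilon(\tau/\epsilon)-a^\epsilon-\epsilon\int_0^{\tau/\epsilon}\mathcal N(t,a)\,dt\Big\|_X\le C_1\tau\big(\|a^\epsilon-a\|_X+C_1\tau\big).$$

The integrand in (1.4) is a continuous $L^2$-valued function on the compact group $\mathbf T$. By the Kronecker–Weyl theorem, its mean along the subgroup $t\mapsto(-t\omega_j)_j$ exists and equals its integral over the closure $\mathbf T_0$ of this subgroup. This proves the existence of $G_0$, and (1.6) follows from the last inequality. The formula expressing $G$ through $G_0$ follows from the translation invariance of $d\theta$. Finally, $\mathbf T_0=\mathbf T$ when the $\omega_j$ are rationally independent. □
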